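# The fixed-dimension Schoenberg problem for real matrices: a solution in dimension three and intractability in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which functions, applied entrywise, preserve positive semidefiniteness of $n\times n$ matrices? Bouthat and Guillot recently answered this for matrices with positive entries. We treat the original setting, in which entries may have either sign. We solve the case $n=3$ and show that no comparable solution exists in general. Recognizing polynomial preservers is coNP-hard. For each $n\ge33$, the polynomial preservers of large degree on $[-1,1]$ have no semidefinite description, even with auxiliary variables. For each $n\ge3$, there is no local criterion.

## 1. Introduction

For an interval $I$, let $\mathcal P_n(I)$ be the cone of functions $f:I\to\mathbb R$ such that $f[A]=(f(a_{ij}))\succeq0$ for every real positive semidefinite $n\times n$ matrix $A$ with entries in $I$. Schoenberg [15] and Rudin [13] showed that the functions lying in $\mathcal P_n((-1,1))$ for every $n$ are the power series with nonnegative coefficients.

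Describing $\mathcal P_n$ for a fixed $n$ is a long-standing problem. It also underlies the work of Fallat, Johnson and Sokal [4], whose theorem on Hadamard powers of totally nonnegative Hankel matrices is proved by reduction to it.

**Previous results.** Horn and Loewner [8] found necessary conditions, and Vasudeva [16] settled $n=2$. FitzGerald and Horn [6] classified the powers, and Hiai [7] treated their even and odd extensions. Belton, Guillot, Khare and Putinar [1] and Khare and Tao [9] found sharp thresholds for polynomials with one negative coefficient.

The best result to date is due to Bouthat and Guillot [2]. Put $\theta=x\,d/dx$. They proved that $f\in\mathcal P_n((0,\rho))$ if and only if $f$ is continuous and, in the sense of distributions,
$$f^{(k)}\ge0\quad(0\le k<n),\qquad \big(\theta^{i+j}f\big)_{i,j=0}^{n-1}\succeq0\quad\text{on }(0,\rho).\tag{BG}$$
Here $n\ge2$. For smooth $f$, the second condition is equivalent to preserving positivity on rank-one matrices.

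This criterion is local. For a rational polynomial $f$, with $\rho$ rational or infinite, it can be checked in polynomial time: apply Sturm's method to the derivatives of $f$ and to the coefficients of the characteristic polynomial of the matrix. By the sum-of-squares representation of univariate matrix polynomials [3], it also shows that the polynomial preservers of bounded degree form a *spectrahedral shadow*, that is, a projection of the solution set of a linear matrix inequality.

Schoenberg's two-sided domain has remained open for every $n\ge3$. Khare and Tao note that their results largely break down there and that new techniques are required.

**New results.**

**Theorem 1.** *Let $I$ be an interval with $0$ in its interior, for example $[-1,1]$ or $\mathbb R$. Given $n$ in unary and the full coefficient list of $f\in\mathbb Q[x]$, it is coNP-hard to decide whether $f\in\mathcal P_n(I)$. This holds even under the promise that $f\in\mathcal P_{n-1}(\mathbb R)\cap\mathcal P_n([0,\infty))$.*

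The next two obstructions hold in a single dimension and need no assumption from complexity theory.

**Theorem 2.** *For each $n\ge33$ and all sufficiently large $D$, the polynomials of degree at most $D$ in $\mathcal P_n([-1,1])$ do not form a spectrahedral shadow.*

**Theorem 3.** *For each $n\ge3$ and each $\ell$, there is $f\in C^\ell[-1,1]\setminus\mathcal P_n([-1,1])$ with the following property. For every $x_0\in[-1,0]$, some member of $\mathcal P_n([-1,1])$ agrees with $f$ both on $[0,1]$ and near $x_0$.*

The bound $n\ge3$ is sharp, since for $n=2$ the only condition on the negative half is $|f(-x)|\le f(x)$. Dimension three nevertheless has a simple answer.

**Theorem 4.** *(a) Let $0<\rho\le\infty$. A function $f$ lies in $\mathcal P_3((-\rho,\rho))$ if and only if it is convex on $[0,\rho)$ and $f[uu^T]\succeq0$ for all $u\in(-\sqrt\rho,\sqrt\rho)^3$.*

*(b) The reduction to rank one fails for $n=4$. Some polynomial in $\mathcal P_4([0,1])$ satisfies $f[uu^T]\succeq0$ for all $u\in[-1,1]^4$ but is not in $\mathcal P_4([-1,1])$.*

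Explicitly, (a) says that $f$ satisfies (BG) with $n=3$, is right-continuous at $0$, and obeys
$$\big(\alpha f(-xz)+\beta f(-yz)\big)^2\le f(z^2)\big(\alpha^2f(x^2)+2\alpha\beta f(xy)+\beta^2f(y^2)\big)$$
for all real $\alpha,\beta$ and all $x,y,z\in[0,\sqrt\rho)$. We do not determine the least $n$ for which Theorem 2 holds.

**The idea.** If $f$ is small on the negative axis, the decisive matrices are $uu^T$ where exactly one coordinate of $u$ is negative. The negative half of $f$ supplies cross terms, which let us complete squares and so prescribe symmetric functions of the other coordinates. This traps $u$ in a very small set of large dimension, on which $f$ can reproduce a chosen quartic form.

## 2. Tests

A *$\nu$-point test* is a signed measure $\psi=\sum c_i\delta_{u_i}$ with at most $\nu$ nodes $u_i$. Put
$$\psi_j=\int x^j\,d\psi,\qquad \|\psi\|_\nu^2=\sum_{j<\nu}\psi_j^2,\qquad B_f(\psi,\chi)=\iint f(xy)\,d\psi(x)\,d\chi(y),$$
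and $Q_f(\psi)=B_f(\psi,\psi)=c^Tf[uu^T]c$. If $f=\sum f_jx^j$, then $Q_f(\psi)=\sum f_j\psi_j^2$.

Newton's interpolation formula expresses a test through divided differences:
$$\psi=\sum_{k<\nu}\beta_k[u_1,\dots,u_{k+1}],\qquad \beta_k=\int\prod_{i\le k}(x-u_i)\,d\psi.\tag{1}$$
Allowing repeated nodes in (1) gives *confluent tests*. With nodes in a given compact interval and $|\beta|=1$, the parameters $(u,\beta)$ form a compact set $\mathcal T_\nu$. For $f\in C^{2\nu-2}$, the function $Q_f$ is continuous on it.

**Lemma 5.** *Let $\psi,\chi$ be possibly confluent $\nu$-point and $\nu'$-point tests with nodes in $[-R,R]$, where $\frac14\le R\le4$. For an absolute constant $C$,*
$$|\psi_j|\le(5j+1)^\nu R^j\|\psi\|_\nu,\qquad |B_f(\psi,\chi)|\le C^{\nu+\nu'}\|f\|_{C^{\nu+\nu'-2}}\|\psi\|_\nu\|\chi\|_{\nu'}.$$
*The norm of $f$ need only be taken over the products $xy$, with $x,y$ in the convex hulls of the respective nodes.*

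*Proof.* In (1) we have $|\beta_k|\le(1+R)^k\|\psi\|_\nu$. A divided difference of order $k$ is an average of the $k$th derivative, divided by $k!$. Apply this to $x^j$, and to $f(xy)$ in each variable. ∎

The next lemma is the extension argument of FitzGerald–Horn [6] and Khare–Tao [9].

**Lemma 6.** *Let $f\in C^{n-1}[-R^2,R^2]$. Suppose that for $0\le k<n$ we have $Q_{f^{(k)}}\ge0$ on $(n-k)$-point tests with nodes in $[-R,R]$. Then $f\in\mathcal P_n([-R^2,R^2])$. The same holds with nonnegative nodes and entries.*

*Proof.* Given $A\succeq0$, let $\xi=Ae_n/\sqrt{a_{nn}}$, or $\xi=0$ if $a_{nn}=0$. Then $S=A-\xi\xi^T\succeq0$ has zero last row and column, and
$$f[A]=f[\xi\xi^T]+\int_0^1S\circ f'[\xi\xi^T+tS]\,dt.$$
Now use induction on $n$ and the Schur product theorem. ∎

Throughout, put
$$m=n-2,\qquad p=n-1,\qquad E(x)=1+x+\dots+x^{n-1}.$$
For $u\in\mathbb R^p$, let $\Delta_u=[u_1,\dots,u_p]$. With $h_j$ the complete homogeneous symmetric polynomial,
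$$(\Delta_u)_j=0\quad(j<m),\qquad(\Delta_u)_{m+j}=h_j(u)\quad(j\ge0).$$

We define functions by $F(\pm x)=F_\pm(x)$ for $x>0$, where $F_\pm$ are smooth up to $0$. A test with nonzero nodes is a pair $(a,b)$ of tests on $(0,\infty)$, where $b$ is the reflection of its part on the negative axis. Then
$$Q_F=Q_{F_+}(a)+Q_{F_+}(b)+2B_{F_-}(a,b).$$
Up to interchanging $a$ and $b$, an $n$-point test of this kind has one of three types:

- *one-sided*: $b=0$;
- *balanced*: $a$ and $b$ each have between $1$ and $m$ nodes;
- *critical*: $a$ has $p$ nodes and $b$ has one.

A test with fewer than $n$ nodes is never critical.

For an integer $M\ge n$, the function $x^MF$, extended by $0$ at $0$, is $C^{M-1}$. For $k<n$,
$$(x^MF)^{(k)}=\frac{M!}{(M-k)!}\,x^{M-k}F^{[k]},\qquad F^{[k]}=\prod_{i<k}\Big(1+\frac{\theta}{M-i}\Big)F.\tag{2}$$
The factor $x^{M-k}$ removes a node at $0$ and can otherwise be absorbed into the weights. So to verify the hypothesis of Lemma 6 for $x^MF$, it suffices to test $F^{[k]}$ at nonzero nodes. Passing from $F$ to $F^{[k]}$ multiplies the coefficient of $x^j$ in $F_\pm$ by a number in $[1,(1+j)^n]$, whatever $M$ is.

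## 3. Trapping the nodes

Fix $r\ge1$ and $d\ge2r+2$, and let $p=r+d$, so that $n=r+d+1$. Set
$$w_i=\frac14\Big(1+\frac{i}{r^2+1}\Big)\in\big[\tfrac14,\tfrac38\big],\qquad0\le i\le r.$$
The products $w_iw_j$ with $i\le j$ are distinct, since each determines $i+j$ and $ij$. For small $\tau>0$, put
$$u^\tau=(w_1,\dots,w_r,\;w_0+\tau,\dots,w_0+d\tau),\qquad\gamma_j=h_j(u^\tau)\quad(0\le j\le d).$$

**Convention for Sections 3 and 4.** Positive constants $c,C$ and implied constants lie between $2^{-P(d)}$ and $2^{P(d)}$ for some fixed polynomial $P$. They may depend on parameters already fixed, but not on the test or on parameters still to be chosen. These bounds come from Lemma 5 and from interpolation of polynomial degree with rational data of polynomial bit length. Thus "sufficiently small" parameters can be taken to be $2^{-P(d)}$.

**Lemma 7.** *There is a constant $c_0>0$ such that the following hold for sufficiently small $\tau$.*

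*(a) Let $u\in[0,4]^p$ satisfy $|h_j(u)-\gamma_j|\le\tau^2$ for $j\le d$. After reordering, $u_i=w_i+O(\tau)$ for $i\le r$, and $u_i=w_0+O(\tau)$ for $i>r$.*

*(b) Let $y\in\mathbb R^r$ satisfy $|y_i-w_i|<c_0\tau^d$. There is $u(y)=(y,u_{r+1},\dots,u_p)$ with $h_j(u(y))=\gamma_j$ for $j\le d$ and $|u_{r+i}-w_0-i\tau|<\tau/4$. It is analytic and semialgebraic in $y$. The equations determine its last $d$ entries up to order.*

*Proof.* (a) By Newton's identities, the first $d$ power sums of $u$ and $u^\tau$ differ by $O(\tau^2)$. Let $V=\prod_{i=0}^r(x-w_i)$. Since $\deg V^2\le d$,
$$\sum_iV(u_i)^2=\sum_iV(u_i^\tau)^2+O(\tau^2)=O(\tau^2).$$
So each $u_i$ is within $O(\tau)$ of some $w_l$. Now make the same comparison for the Lagrange polynomials of $w_0,\dots,w_r$. It shows that the numbers of entries of $u$ and of $u^\tau$ near $w_l$ differ by $O(\tau)$, so they are equal.

(b) Let $W=\prod(x-u_i^\tau)$. The equations say that $\prod(x-u_i)=W+S$ with $\deg S<r$. The conditions $S(y_i)=-W(y_i)$ determine $S$, and its coefficients are $O(c_0\tau^d)$. At the two points $w_0+(i\pm\frac14)\tau$, the values of $W$ have opposite signs and modulus at least $c\tau^d$. For small $c_0$, the polynomial $W+S$ therefore has a root between them. Together with the $y_i$, this gives $p$ simple roots. ∎

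We also need quartics of a special shape. For a symmetric $s\times s$ matrix $\Gamma$, put $q_\Gamma(y)=\sum\Gamma_{ij}y_i^2y_j^2$. For $z=(y,y')\in\mathbb R^{2s}$, define
$$q(z)=\frac1{12}\sum_{i,j}\Gamma_{ij}\big[(y_i+y_j)^4+(y_i+y'_j)^4-2y_i^4-2y_j^4\big]+\Lambda\sum_i(y_i+y_i')^4.$$
With $r=2s$ and suitable symmetric coefficients $q_{ij}$,
$$q(z)=\sum_{i,j=1}^rq_{ij}(z_i+z_j)^4,\qquad q(y,-y)=q_\Gamma(y).\tag{3}$$

Put $t=y+y'$ and $\kappa=1+s^2\max|\Gamma_{ij}|$. The first part of $q$ differs from $q_\Gamma(y)$ by at most an absolute constant times $\kappa(|t||y|^3+|t|^4)$. Take $\Lambda$ to be a large absolute multiple of $s\kappa^4$. Young's inequality then gives
$$q_\Gamma(y)\ge|y|^4\ \text{ for all }y\quad\Longrightarrow\quad q(z)\ge\tfrac12\big(|y|^4+|t|^4\big)\ge\tfrac1{26}|z|^4.\tag{4}$$

## 4. Proof of Theorem 1

Take a graph on $s$ vertices, with adjacency matrix $\mathsf A$ and independence number $\alpha$, and an integer $2\le\ell\le s$. Deciding whether $\alpha<\ell$ is coNP-hard. Call this the *yes case*, and call $\alpha\ge\ell$ the *no case*. With $\mathsf J$ the all-ones matrix, put
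$$\Gamma=\ell\big[(2\ell-1)(\mathsf I+\mathsf A)-2\mathsf J\big].$$
The Motzkin–Straus theorem [10] says that the minimum of $x^T(\mathsf I+\mathsf A)x$ on the standard simplex is $1/\alpha$. So in the yes case $q_\Gamma\ge|y|^4$, and (4) applies. In the no case, an independent set of size $\ell$ gives $z^*\in\{0,\pm1\}^r$ with $q(z^*)\le-1$.

Take $r=2s$ and $d=2r+2$. We construct a polynomial $f$ that lies in $\mathcal P_n(\mathbb R)$ in the yes case and lies outside $\mathcal P_n([-1,1])$ in the no case. Replacing $f(x)$ by $f(\lambda x)$ for a fixed large integer $\lambda$ then handles any $I$.

### Step 1. Encoding the quartic

Let $W_0=(x-w_0)^d\prod_{i=1}^r(x-w_i)$. By Hermite interpolation, choose a polynomial $\Phi$ that vanishes to order $6d$ at each $w_0w_j$, $0\le j\le r$, and satisfies
$$\Phi(x)=q_{ij}W_0'(w_i)W_0'(w_j)\Big(\frac{x}{w_iw_j}-1\Big)^4+O(|x-w_iw_j|^5)\qquad(1\le i,j\le r).$$

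Suppose $u$ has distinct entries, located as in Lemma 7(a). Put $z_i=u_i/w_i-1$ for $i\le r$. The weight of $\Delta_u$ at such a node $u_i$ is $1/W_0'(w_i)+O(\tau)$.

The part of $\Delta_u$ on the other $d$ nodes has $\|\cdot\|_d$-norm $O(1)$, because $\|\Delta_u\|_d=0$. By Lemma 5, its contributions to $Q_\Phi$ involve at most $2d-2$ derivatives of $\Phi$, taken within $O(\tau)$ of zeros of order $6d$. Hence
$$Q_\Phi(\Delta_u)=q(z)+O\big(\tau|z|^4+\tau^{4d+2}\big).$$

Put $t=c_0\tau^d$ and $\sigma=t^4/8$, and fix $\tau$ sufficiently small. We obtain two statements.

- **(Y)** In the yes case, $Q_\Phi(\Delta_u)\ge-\sigma/4$ whenever $u$ has distinct entries and satisfies the hypothesis of Lemma 7(a).
- **(N)** In the no case, Lemma 7(b) with $z=tz^*$ gives $u^*\in[\frac14,\frac12]^p$ such that $h_j(u^*)=\gamma_j$ for $j\le d$ and $Q_\Phi(\Delta_{u^*})\le-4\sigma$. The entries of $u^*$ are at least $\tau/2$ apart.

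### Step 2. A function with one breakpoint

We choose a small $\eta$, then a small $\varepsilon$, then a large integer $K\ge2(m+d)$. For $0\le j\le d$, let
$$G_j(x)=\frac{\lambda_j}{m}\sum_{i<m}x^i+(1-\lambda_j)x^K,$$
where $\lambda_j\in[\frac12,1)$ is determined by $G_j'(1)=m+j$.

For $x>0$, the difference $G_j(x)-x^{m+j}$ is a weighted average of the nonnegative quantities
$$x^i-x^{m+j}-(i-m-j)x^{m+j}\log x.$$
So $G_j\ge x^{m+j}$. For $j=0$, keep only the term $i=0$ and use $1-y+y\log y\ge(1-\sqrt y)^2$. This gives
$$G_0(v^2)-v^{2m}\ge\frac{(1-v^m)^2}{2m}\ge\frac{(1-v)^2}{2m}\qquad(v>0).\tag{5}$$

Put $G=\sum_j\gamma_j^2G_j$. Its coefficients are nonnegative, and the first $m$ are at least $1/(2m)$. Define
$$F_+=G+\varepsilon^2\sum_{j=0}^dx^{m+j}+\eta(\varepsilon^2\Phi+\sigma),\qquad F_-=-\varepsilon\sum_{j=0}^d\gamma_jx^{m+j}.$$

Consider $n$-point tests with nonzero nodes in $[-4,4]$. For every $k<n$ and $M\ge n$, Lemma 5 gives
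$$Q_{F^{[k]}}\ge\varepsilon^2\Big(\frac1{2m}-O(\eta)\Big)\|a\|_n^2\quad\text{on one-sided tests},$$
$$Q_{F^{[k]}}\ge\Big(\frac1{2m}-O(\varepsilon)\Big)\big(\|a\|_m^2+\|b\|_m^2\big)\quad\text{on balanced tests}.$$
Both bounds are nonnegative for small $\eta$ and $\varepsilon$.

Critical tests matter only for $k=0$. Scale such a test so that $b=\delta_v$, and put $A=\varepsilon a$. Completing squares gives
$$Q_F=e^2+\eta\big(Q_\Phi(A)+\sigma+\sigma a_0^2+\varepsilon^2\Phi(v^2)\big),\tag{6}$$
where $e\ge0$ is defined by
$$e^2=Q_G(a)+\sum_{j=0}^d\big(A_{m+j}-\gamma_jv^{m+j}\big)^2+\sum_{j=0}^d\Big[\gamma_j^2\big(G_j(v^2)-v^{2(m+j)}\big)+\varepsilon^2v^{2(m+j)}\Big].$$
Every term here is nonnegative. Using (5), we find
$$A_j=O(e)\ \ (j<m),\qquad v=1+O(e),\qquad A_{m+j}=\gamma_j+O(e)\ \ (j\le d).$$
Let $u$ list the nodes of $a$. Then $\|A-\Delta_u\|_p=O(e)$, so Lemma 5 gives
$$h_j(u)=\gamma_j+O(e)\ \ (j\le d),\qquad Q_\Phi(A)=Q_\Phi(\Delta_u)+O(e+e^2).$$

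*The yes case.* If $e\le c\tau^2$, then (Y) applies. Otherwise $|Q_\Phi(\Delta_u)|=O(1)=O(e)$, since $\tau$ is now fixed. Require $\varepsilon^2|\Phi|\le\sigma/4$ on $[0,16]$. In either event, (6) gives
$$Q_F\ge e^2+\eta\big(\sigma/2-C(e+e^2)\big).$$
This is nonnegative if $\eta C\le\frac12$ and $\eta C^2\le\sigma$. So $x^MF$ satisfies the hypothesis of Lemma 6 with $R=4$, for every $M\ge n$.

*The no case.* Take $a=\Delta_{u^*}/\varepsilon$ and $b=\delta_1$. Then $a_0=0$, and
$$e^2=(d+1)\varepsilon^2+O(\varepsilon^{-2})\,h_{K-m}(u^*)^2,\qquad h_{K-m}(u^*)\le K^m2^{m-K}.$$
For small $\varepsilon$ and polynomially large $K$, statement (N) and (6) give $Q_F\le-\eta\sigma$.

Now fix $\eta$, $\varepsilon$ and $K$.

### Step 3. Removing the breakpoint

For $x\ne0$, write $F=P_1+\operatorname{sgn}(x)P_2$ with polynomials $P_1,P_2$. Let $M>2n$, let $N$ be a large absolute integer multiple of $M$, and put
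$$S(x)=\int_0^x(1-t^2/256)^N\,dt\Big/\int_0^{16}(1-t^2/256)^N\,dt.$$
For $0<|x|\le16$ and $k\le2n$,
$$(S-\operatorname{sgn})^{(k)}(x)=O\big(N^{k+1}(1-x^2/256)^{N-2n}\big).$$
Treating $|x|\le\frac1{100}$ and $|x|\ge\frac1{100}$ separately, we get
$$\big\|x^M(S-\operatorname{sgn})P_2\big\|_{C^{2n}[-16,16]}=O\big(M^{3n}100^{-M}\big).$$

Put $\zeta=50^{-M}$ and
$$f_1=x^M(P_1+SP_2)+2\zeta E.$$
Note that $Q_{E^{(k)}}(\psi)\ge\|\psi\|_{n-k}^2$. For polynomially large $M$, Lemma 5 therefore gives, in the yes case,
$$Q_{f_1^{(k)}}(\psi)\ge\zeta\|\psi\|_{n-k}^2\tag{7}$$
for all $k<n$ and all $(n-k)$-point tests with nodes in $[-4,4]$.

In the no case, multiply the violating test of Step 2 by $x^{-M}$. The resulting test $\psi^*$ has nodes in $[-1,1]$ and total variation $O(4^M)$. So, for polynomially large $M$,
$$Q_{f_1}(\psi^*)\le-\eta\sigma+O(16^M\zeta)\le-\eta\sigma/2.$$
Now fix $M$, and let $D=\deg f_1$.

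### Step 4. Extending to the whole line

For a polynomially large integer $L>D$, put
$$f=f_1+2^{-L}x^LE.$$
In the no case, the new term changes $Q(\psi^*)$ by $O(2^{-L})$. Hence $f\notin\mathcal P_n([-1,1])$.

In the yes case, let $\psi$ be any $\nu$-point test on $\mathbb R$, where $\nu=n-k$. By the pigeonhole principle, there are $2\le R<R'\le4$ with $R'-R=2/(n+1)$ such that no node has modulus in $(R,R')$. Split $\psi=\psi'+\psi''$ into its small and large nodes, and put
$$Y^2=2^{-L}\sum_{i<\nu}\psi_{L+i}^2,\qquad Z=\|\psi'\|_\nu.$$
Lemma 5 gives $\psi''_{L+i}=O\big(L^nR^L(Y+Z)\big)$ for $i<\nu$.

Write $\psi''=\sum c_i\delta_{u_i}$. Apply Lemma 5 again, with radius $1/R'$, to the test $\sum c_iu_i^{L+\nu-1}\delta_{1/u_i}$. This gives
$$\psi''_j=O\big(L^{2n}(R/R')^L(Y+Z)\big)\qquad(j\le D).$$
Together with (7) for $\psi'$, it follows that
$$Q_{f^{(k)}}(\psi)\ge\zeta Z^2+Y^2-O\big(L^{4n}(R/R')^L\big)(Y+Z)^2.$$
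Since $R/R'\le1-\frac1{2n+2}$, this is nonnegative for polynomially large $L$. By Lemma 6, $f\in\mathcal P_n(\mathbb R)$.

The parameters $\tau,\eta,\varepsilon,K,M,L$ can be chosen in terms of $s$ alone. All degrees and bit lengths are polynomial in $s$, so the reduction runs in polynomial time.

Finally, the yes hypothesis was used only for critical tests, and no part of a noncritical test is critical. So in both cases Lemma 6 gives $f\in\mathcal P_{n-1}(\mathbb R)\cap\mathcal P_n([0,\infty))$. ∎

## 5. Proof of Theorem 2

The Horn form
$$\Big(\sum_{i=1}^5y_i^2\Big)^2-4\sum_{i\in\mathbb Z/5}y_i^2y_{i+1}^2$$
is nonnegative and is not a sum of squares [11, Chapter 5]. Sums of squares form a closed cone. So adding a small multiple of $|y|^4$ and rescaling gives a form $q_\Gamma\ge|y|^4$ that is still not a sum of squares. By (3) and (4), the associated form $q$ in $r=10$ variables satisfies $q\ge|z|^4/26$ and is not a sum of squares.

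Take $d=n-11\ge22$ and a small $\tau$. Let $U$ be the open cube in Lemma 7(b), and let
$$X=\{u\in(0,1]^p:\ h_j(u)=\gamma_j\text{ for }j\le d\}.$$
In this section, tests may be confluent and have nodes in $[-1,1]$.

**A preserver with known zeros.** For small $\varepsilon<\min_j\gamma_j$, put $\kappa=\frac1m\sum_{j=0}^d(\gamma_j^2-\varepsilon^2)$ and
$$F_+=\kappa\sum_{j<m}x^j+\varepsilon^2\sum_{j=0}^dx^{m+j},\qquad F_-=-\varepsilon\sum_{j=0}^d\gamma_jx^{m+j}.$$
As in Step 2, each $Q_{F^{[k]}}$ is strictly positive on nonzero one-sided and balanced tests. On a critical test with $b=\delta_v$,
$$Q_F=\kappa\|a\|_m^2+\sum_{j=0}^d\big(\varepsilon a_{m+j}-\gamma_jv^{m+j}\big)^2+H(v^2),\tag{8}$$
where
$$H(x)=\sum_{j=0}^d(\gamma_j^2-\varepsilon^2)\Big(\frac1m\sum_{i<m}x^i-x^{m+j}\Big).$$
We have $H(1)=0$ and $H(x)\ge c(1-x)$ on $[0,1]$.

Let $M=2n+1$ and $F_0=x^MF$. Then $Q_{F_0^{(k)}}\ge0$ on $\mathcal T_{n-k}$. For $k\ge1$, it vanishes only on tests supported at $0$. For $k=0$, the only further zeros are, up to scaling and reflection,
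$$\psi_u=x^{-M}\big(\Delta_u/\varepsilon+\delta_{-1}\big),\qquad u\in X.$$

**Claim.** *For every $y^0\in U$ there is a polynomial $f\in\mathcal P_n([-1,1])$ such that, as $y\to y^0$,*
$$Q_f(\psi_{u(y)})=q(z)+O(|z|^5),\qquad z_i=\log(y_i/y_i^0).\tag{9}$$

*Proof.* Let $\psi^0=\psi_{u(y^0)}$, and let $c_i^0$ be its weight at $y_i^0$. Choose a smooth function $\Phi$ with the following values, on neighbourhoods that do not depend on $\tau$:

- $\Phi=E$ near $0$;
- $\Phi(x)=\dfrac{q_{ij}}{c_i^0c_j^0}\log^4\dfrac{x}{y_i^0y_j^0}$ near $w_iw_j$, for $1\le i,j\le r$;
- $\Phi=0$ near $1$, near each $-w_j$ and near each $w_0w_j$, for $0\le j\le r$.

Order any $u\in X$ as in Lemma 7(a). The first $r$ weights of $\psi_u$ satisfy $c_i/c_i^0=1+O(\tau)$, uniformly in $\varepsilon$ and $y^0$. With $z_i=\log(u_i/y_i^0)$ and $\tau$ small,
$$Q_\Phi=\sum_{i,j\le r}q_{ij}\frac{c_ic_j}{c_i^0c_j^0}(z_i+z_j)^4\ge\frac{|z|^4}{50}.\tag{10}$$
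By the uniqueness in Lemma 7(b), $Q_\Phi$ is therefore positive at every zero of $Q_{F_0}$ except the multiples and reflections of $\psi^0$. These exceptions are finitely many points of $\mathcal T_n$.

Near $\psi^0$, write $x^M\psi=(a,b)$ and normalize so that $b=\delta_v$. We can use as local coordinates $v$, $z$ and
$$\omega=(a_0,\dots,a_{m-1},\ \varepsilon a_m-\gamma_0,\dots,\varepsilon a_{m+d}-\gamma_d).$$
Indeed, differentiate the first $p+d$ moments of $a$ with respect to its $p$ weights and its last $d$ nodes. The Jacobian is a confluent Vandermonde matrix with nonzero column factors, so it is invertible.

Formula (10) holds for all tests near $\psi^0$. With (8), this gives, on a neighbourhood independent of $\eta>0$,
$$Q_{F_0+\eta\Phi}\ge c\big(|\omega|^2+1-v\big)+\frac{\eta|z|^4}{50}\ge c_\eta\operatorname{dist}(\psi,\psi^0)^4.$$
For small $\eta$, compactness gives a positive lower bound on $\mathcal T_n$ outside these neighbourhoods. It also gives a positive lower bound for $Q_{(F_0+\eta\Phi)^{(k)}}$ on $\mathcal T_{n-k}$ when $k\ge1$, since $\Phi=E$ near $0$.

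Now approximate $F_0+\eta\Phi$ in $C^{2n}[-1,1]$ by a polynomial $f$ with the same derivatives through order four at all products of nodes of $\psi^0$. This is possible by Weierstrass approximation followed by a Hermite correction. Near $\psi^0$, the change in $Q$ is at most an arbitrarily small multiple of $\operatorname{dist}(\psi,\psi^0)^5$. Elsewhere, and for the derivatives, Lemma 5 makes the change uniformly small. So $f\in\mathcal P_n([-1,1])$ by Lemma 6, and (9) holds. ∎

**Conclusion.** We use Scheiderer's sum-of-squares obstruction [14], in the form given by Fawzi [5]. Let $\mathcal K_D$ be the cone of polynomial preservers of degree at most $D$. It is a linear section of $\mathcal K_{D+1}$. So if the theorem fails, every $\mathcal K_D$ is a spectrahedral shadow.

Write $\mathcal K_D=\pi(\{S\in\mathcal A:S\succeq0\})$, where $\mathcal A$ is an affine space of symmetric matrices and $\pi$ is affine. After restricting to a face of the semidefinite cone, we may assume that $\mathcal A$ contains a positive definite matrix. For each $y\in U$, semidefinite duality gives $T(y)\succeq0$ and $t(y)\ge0$ with
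$$Q_{\pi(S)}(\psi_{u(y)})=\operatorname{tr}(T(y)S)+t(y)\qquad(S\in\mathcal A).$$

By semialgebraic choice, we may take $T$ and $t$ semialgebraic. Then $T^{1/2}$ and $t^{1/2}$ are semialgebraic, hence analytic on a dense open set $U_D\subset U$ [12]. For $S\succeq0$, we have $\operatorname{tr}(TS)=\|T^{1/2}S^{1/2}\|_{\rm F}^2$. So for every $f\in\mathcal K_D$, the function $y\mapsto Q_f(\psi_{u(y)})$ is a finite sum of squares of analytic functions on $U_D$.

By Baire's theorem, choose $y^0\in\bigcap_DU_D$, and take $f$ from the Claim. The lowest Taylor term of a sum of squares of analytic functions is a sum of squares of forms. By (9), $q$ is a sum of squares, which is a contradiction. ∎

## 6. Proof of Theorem 3

Fix distinct $u_1,\dots,u_p\in(0,1]$. Let $\varphi$ be a smooth function with
$$\varphi^{(m)}(x)/m!=(1-\sigma)\sqrt{1+p^2x^2}.$$
By the Hermite–Genocchi formula, $L=\int\varphi\,d\Delta_u$ is the expectation of $\varphi^{(m)}/m!$ at a nonconstant random variable with mean $h_1(u)/p$. By strict convexity, we can fix $\sigma>0$ so small that $L^2>1+h_1(u)^2$.

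Let $M\ge\max(n,\ell+1)$, and put
$$F_+=g=\frac1m\sum_{j<m}x^j+\varepsilon^2(x^m+x^{m+1}),\qquad F_-=-\varepsilon\varphi,\qquad f=x^MF.$$
The test $a=\Delta_u/\varepsilon$, $b=L\delta_1$ gives
$$Q_F=1+h_1(u)^2-L^2+2\varepsilon^2L^2.$$
This is negative for small $\varepsilon$, so $f$ is not a preserver.

Given $x_0\in[-1,0]$, let $\varphi_0$ be the Taylor polynomial of $\varphi$ of degree $m+1$ at $|x_0|$. Let $\alpha,\beta$ be its coefficients of $x^m$ and $x^{m+1}$. Then $\alpha+\beta px$ is a tangent line of $(1-\sigma)\sqrt{1+p^2x^2}$, so $\alpha^2+\beta^2=(1-\sigma)^2$.

With a smooth cutoff $\chi$ equal to $1$ near $0$, put
$$\tilde\varphi=\varphi_0+\chi\Big(\frac{x-|x_0|}{s}\Big)(\varphi-\varphi_0).$$
Then $\|\tilde\varphi-\varphi_0\|_{C^m[0,1]}=O(s^2)$. All constants below are independent of $x_0$, $s$ and $\varepsilon$.

Let $\tilde F_+=g$ and $\tilde F_-=-\varepsilon\tilde\varphi$. The function $x^M\tilde F$ agrees with $f$ where required. We check the hypothesis of Lemma 6 for it.

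One-sided tests are nonnegative because $g$ has nonnegative coefficients.

On balanced tests with at most $n-k$ nodes, Lemma 5 needs only $m-k$ derivatives of $\tilde\varphi^{[k]}$, hence only $m$ derivatives of $\tilde\varphi$. So
$$Q_{\tilde F^{[k]}}\ge\big(1/m-O(\varepsilon)\big)\big(\|a\|_m^2+\|b\|_m^2\big).$$

On a critical test with $b=\delta_v$, Cauchy–Schwarz and Lemma 5 give
$$2\varepsilon|B_{\tilde\varphi}(a,b)|\le2(1-\sigma)v^m\varepsilon\sqrt{a_m^2+a_{m+1}^2}+O(\varepsilon)\|a\|_m+O(s^2)\,\varepsilon\|a\|_p.$$
Since $Q_g(b)\ge\max(1/m,v^{2m})$, the right side is at most
$$\big(1-\sigma+O(\varepsilon+s^2)\big)\big(Q_g(a)+Q_g(b)\big).$$
So all the required forms are nonnegative for small $\varepsilon$ and $s$. ∎

## 7. Proof of Theorem 4

### (a) Necessity

By (BG), $f$ is continuous, nonnegative, nondecreasing and convex on $(0,\rho)$. It remains to show that $f(0)=f(0+)$. Fix $x\in(0,\rho)$, apply $f$ to the Gram matrix of $\sqrt x(1,0)$, $\sqrt x(1,t)$, $\sqrt x(0,1)$, and let $t\downarrow0$. We obtain
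$$\begin{pmatrix}f(x)&f(x)&f(0)\\ f(x)&f(x)&f(0+)\\ f(0)&f(0+)&f(x)\end{pmatrix}\succeq0.$$
The quadratic form vanishes at $(1,-1,0)$, so this vector lies in the kernel. Hence $f(0)=f(0+)$.

### (a) Sufficiency

Clearly $f(0)\ge0$. Put $\varphi=f-f(0)$. Three-point tests with a node at $0$ and total weight $0$ show that $Q_\varphi\ge0$ on two-point tests. So, for $x,y\in[0,\rho)$,
$$|\varphi(-x)|\le\varphi(x),\qquad\varphi(\sqrt{xy})^2\le\varphi(x)\varphi(y).\tag{11}$$
On $[0,\rho)$, the function $\varphi$ is convex and nonnegative, with $\varphi(0)=0$. It is therefore locally Lipschitz, and $\varphi(x)/x$ is nondecreasing. Let $f'$ denote the left derivative, with $f'(0)=f'(0+)$. It is nonnegative and nondecreasing.

We first show that $f'\in\mathcal P_2([0,\rho))$, by a discrete version of the descent argument in [2]. Fix $x\in(0,\rho)$ and $t\in(0,1)$, and put
$$\mu_j=f(xt^j),\qquad G_j=\alpha^2\mu_j+2\alpha\beta\mu_{j+1}+\beta^2\mu_{j+2}.$$
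The second difference of $G_j$ is $Q_f$ of the test with nodes $\sqrt{xt^j}\,(1,t,t^2)$ and weights $(\alpha,\beta-\alpha,-\beta)$. So $(G_j)$ is convex and bounded, hence nonincreasing.

This holds for all $\alpha,\beta$, so $d_j=\mu_j-\mu_{j+1}$ is nonnegative and log-convex. In particular, $d_k^2\le d_0d_{2k}$. For $0<y<x$, take $t^{2k}=y/x$ and let $k\to\infty$. This gives $f'(\sqrt{xy})^2\le f'(x)f'(y)$. With monotonicity, it follows that $f'\in\mathcal P_2([0,\rho))$.

Integrating along a segment, as in Lemma 6, now gives
$$B\succeq B'\succeq0\ \Longrightarrow\ f[B]\succeq f[B']\tag{12}$$
for $2\times2$ matrices with entries in $[0,\rho)$.

Let $A\succeq0$ be $3\times3$ with entries in $(-\rho,\rho)$. In the first two cases below, take $\xi$ as in Lemma 6, after the stated relabelling.

*Case 1: $a_{12}a_{13}a_{23}\ge0$.* Relabel so that $a_{12}\ge0$ and $a_{13}a_{23}\ge0$. The matrices $A\succeq\xi\xi^T$ differ only in their upper $2\times2$ blocks, which have nonnegative entries. By (12), $f[A]\succeq f[\xi\xi^T]\succeq0$.

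*Case 2: one of $a_{12},a_{13},a_{23}$ is negative and two are positive.* Relabel so that $a_{23}<0$. Then $\xi_1\xi_2<0<a_{12}$. So some matrix $A'$ on the segment from $\xi\xi^T$ to $A$ has $a'_{12}=0$. By (12) and Case 1, $f[A]\succeq f[A']\succeq0$.

*Case 3: all three are negative.* Put $s_i=\sqrt{\varphi(a_{ii})/a_{ii}}$. By (11) and the monotonicity of $\varphi(x)/x$, we have $|\varphi(a_{ij})|\le|a_{ij}|s_is_j$. Given $c\in\mathbb R^3$, put $y_i=s_i|c_i|$. Then
$$c^Tf[A]c\ge c^T\varphi[A]c\ge y^TAy\ge0.$$
This proves (a).

### (b) The example in dimension four

Choose a large odd integer $N$ and then a small $t>0$. Put
$$g=1+x+x^2+N^{-7/2}(x^3+x^N),\qquad\rho=1+3t,\qquad\kappa=4-t.$$
For $s\downarrow0$, choose smooth functions $\varphi_s$ supported within distance $s$ of $-1$, with
$$\|\varphi_s\|_{C^1}\to0,\qquad\varphi_s''(-1)=-\kappa,\qquad-\kappa\le\varphi_s''\le s.$$
For example, let $\varphi_s''$ be symmetric about $-1$ with integral zero, consisting of a very narrow negative spike and low positive shoulders. Put $f=g+\varphi_s$.

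*Rank-one tests pass.* We claim that for small $s$, $Q_f>0$ on $\mathcal T_4$, with nodes in $[-\sqrt\rho,\sqrt\rho]$. Otherwise there is a sequence $s\to0$ of tests $\psi^s\to\psi$ in $\mathcal T_4$ with $Q_{g+\varphi_s}(\psi^s)\le0$. Note that $Q_g(\psi)>0$.

Group the nodes by their limits, and expand each group as in (1). The coefficients converge, as one sees by separating the groups with smooth cutoffs. By Lemma 5, $Q_{\varphi_s}(\psi^s)\to0$ unless there are exactly two groups, at points $u$ and $-1/u$. In that case, after a reflection, $u=1+O(t)$ and
$$\psi_j=P(j)u^j+\tilde P(j)(-1/u)^j,$$
where the degrees of $(P,\tilde P)$ are at most $(1,1)$ or at most $(2,0)$. Let $\lambda,\mu$ be the coefficients in those degrees. Up to $o(1)$, $Q_{\varphi_s}(\psi^s)$ is $2\lambda\mu$ times an average of $\varphi_s''$. So we reach a contradiction if $Q_g(\psi)>2\kappa\lambda\mu$ whenever $\lambda\mu>0$.

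In the case $(1,1)$, apply $\psi$ to $(x-u)(x+1/u)$. Cauchy–Schwarz gives
$$Q_g(\psi)\ge\frac{(u+1/u)^2(\lambda u+\mu/u)^2}{u^2+u^{-2}}\ge\big(8-O(t^2)\big)\lambda\mu>2\kappa\lambda\mu.$$

In the case $(2,0)$, first take $u=1$ and normalize so that $Q_g(\psi)=1$. The numbers $\psi_0,\psi_1,\psi_2,\lambda$ determine the other coefficients, which are therefore $O(1+|\lambda|)$. Since $|\psi_N|\le N^{7/4}$, we get $\lambda=O(N^{-1/4})$ and $\mu=O(1)$. So $16|\lambda\mu|\le Q_g(\psi)$ for large $N$. By continuity, $8|\lambda\mu|<Q_g(\psi)$ for $u$ near $1$. This proves the claim.

*A rank-two test fails.* Suppose $f\in\mathcal P_4([-\rho,\rho])$, and put $v=\sqrt{1+t}$. Using the matrices $(t+u_iu_j)$ and passing to the limit, $Q_{f(t+\cdot)}$ must be nonnegative on the confluent test
$$\chi\longmapsto\frac{\chi'(v)-\chi'(-v)}v-\chi(v)-\chi(-v).$$
Its odd moments vanish, and its even moments are $2jv^{j-2}-2v^j$. The three parts of $f$ contribute as follows:

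- $1+x+x^2$ contributes $8-4t+8t^2$;
- the rest of $g$ contributes $O(N^{-1/2})t+O_N(t^2)$;
- $\varphi_s$ contributes $-2\kappa+o(1)$ as $s\to0$.

The total is $-2t+O(N^{-1/2})t+O_N(t^2)+o(1)$, which is negative for our choices. So $f\notin\mathcal P_4([-\rho,\rho])$.

Both conclusions are strict inequalities, as are $f^{(k)}>0$ on $[0,\rho]$ for $k\le3$. All of them survive approximation of $f$ by a polynomial in $C^6[-\rho,\rho]$. By (BG) and continuity, that polynomial lies in $\mathcal P_4([0,\rho])$. Rescaling the variable proves (b). ∎
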